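\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{Optimal softening of tilings in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cell $C\subset\R^d$ is \emph{$k$-soft} if a smooth $k$-dimensional ball contained in $\bd C$ passes through each of its boundary points. Ambrus and Dancs\'o proved that every locally polyhedral tiling of $\R^3$ can be deformed near its nodes so that all cells become $1$-soft. We show that this is true for every polyhedric tiling, with no condition on the nodes. We then solve the corresponding problem in all dimensions $d\geq3$: every tiling of $\R^d$ by convex polytopes, and more generally every Whitney stratified tiling, is made $(d-2)$-soft by an arbitrarily small deformation. The value $d-2$ is best possible. In $\R^3$, we also determine when softness can be achieved by bending edges, and when a polyhedral tiling can be softened without losing a given symmetry group. Finally, we disprove a related coloring conjecture of Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s.
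\end{abstract}

\maketitle

\section{Overview}

The cells of a tiling cannot all be smooth: where three of them meet, at least one must have a singularity. It is much less clear whether they must have corners. The classical tilings by convex polyhedra have many, whereas several natural space-filling structures, such as the chambers of seashells, have none~\cite{DGHR}.

A boundary point of a cell is a \emph{spike} if no smooth curve in the boundary passes through it, and a tiling without spikes is \emph{completely soft}. Domokos, G.~Horv\'ath and Reg\H{o}s~\cite{DHR} proved that the cells of a suitably regular plane tiling have at least two spikes on average. In space, spikes can often be removed. Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s~\cite{DGHR} did this by bending the edges at each node until they became tangent to one line. Their method needs a combinatorial hypothesis, and they conjectured that every polyhedral tiling can nevertheless be softened.

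Ambrus and Dancs\'o~\cite{AD} proved this conjecture. Their theorem also covers those tilings with curved edges and faces, called \emph{polyhedric tilings}, whose nodes are homeomorphic to nodes of polyhedral tilings. They showed by an example that edge bending can fail at other nodes. This leaves the question whether such nodes can be softened at all.

In higher dimensions, softness has several degrees. Following~\cite{AD}, a cell is \emph{$k$-soft} if its boundary contains a smooth $k$-dimensional ball through each of its points. Domokos~\cite{Dom} studies the same scale, indexed by codimension, and proves that his \emph{tubular tilings}, which are built on a smooth hypersurface separating two phases, are $(d-2)$-soft in our indexing. We know of no general softening theorem for $d\geq4$.

The question of this paper is therefore: \emph{how soft can a given tiling of $\R^d$ be made by a small deformation?} We prove that the answer is exactly $d-2$ for all polyhedric tilings of $\R^3$, and for all Whitney stratified tilings of $\R^d$ with $d\geq3$. The main idea is to look for the required smooth balls inside the faces of codimension one. There they can be chosen independently of each other, so no combinatorial condition arises.

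\section{Terminology and results}

We write $o$ for the origin, $B^d$ for the closed unit ball, and $S^{d-1}$ for its boundary. From now on, \emph{smooth} means $C^\infty$; where the class $C^2$ of~\cite{AD} is intended, we say so. A function is \emph{flat} at a point if it vanishes there together with all its derivatives.

A \emph{tiling} of $\R^d$ is a locally finite family of closed topological $d$-balls, the \emph{cells}, which have disjoint interiors and cover $\R^d$. It is \emph{normal} if the inradii of the cells are bounded away from $0$ and their circumradii are bounded. We never need normality, but it is preserved by sufficiently small deformations. A tiling of $\R^3$ is \emph{polyhedral} if its cells are convex polyhedra meeting face to face.

\begin{definition}[\cite{AD}]
A cell $C$ is \emph{$k$-soft} if every point of $\bd C$ lies in the relative interior of a $C^2$-embedded $k$-ball contained in $\bd C$. A tiling is \emph{$k$-soft} if all its cells are. A $1$-soft tiling is called \emph{completely soft}.
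\end{definition}

We begin with the three-dimensional setting.

\begin{definition}\label{def:polyhedric}
A tiling of $\R^3$ is \emph{polyhedric} if its cells are the $3$-cells of a locally finite regular CW complex whose edges are regular $C^2$ arcs, endpoints included, and whose open $2$-cells are $C^2$ surfaces. The vertices and the closed $2$-cells of the complex are the \emph{nodes} and the \emph{faces} of the tiling.
\end{definition}

In~\cite{AD,DGHR}, the nodes, edges and faces are recovered from the number of cells containing a point. The tiling is also required there to be normal, and intersecting cells must meet in a ball. We use only the resulting cell complex, so our class is somewhat larger. Note that no smoothness is assumed of a face along its boundary.

A polyhedric tiling is \emph{locally polyhedral} if each node has a neighborhood that is homeomorphic, as a complex, to a neighborhood of a node of a polyhedral tiling. Every cell has at least two edges at each of its nodes $V$. If it has exactly two, we call it \emph{digonal} at $V$. Locally polyhedral tilings have no digonal cells.

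\begin{definition}\label{def:local}
A \emph{local deformation} at a node $V$ is a homeomorphism of $\R^3$ that fixes $V$, is the identity outside a ball centered at $V$, restricts to a $C^2$ diffeomorphism of $\R^3\setminus\{V\}$, and maps every edge to a regular $C^2$ arc.

The node $V$ can be \emph{softened by edge bending} if there are local deformations, supported in arbitrarily small balls, after which the half-tangents of all edges at $V$ lie on one line, and every cell containing $V$ has two edges that join at $V$ into a regular $C^2$ curve.
\end{definition}

The second notion is what~\cite{AD} calls a complete softening of $V$, except that differentiability is required there only along the open edges and faces. Our results hold under either convention.

At a node of a polyhedral tiling, a small sphere is subdivided like the boundary of a polyhedron, the \emph{vertex polyhedron} of the node. The algorithm of~\cite{DGHR} applies whenever this polyhedron has a coloring of the following kind. The conjecture is due to the authors of~\cite{DGHR}, and is listed as open in \cite[Section~2]{AD}.

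\begin{conjecture}\label{conj}
The vertices of every convex polyhedron can be colored with two colors so that no face is monochromatic and one of the color classes induces a connected graph.
\end{conjecture}

Ambrus and Dancs\'o found an algorithm that does not need connectedness, and obtained the strongest softening result known so far.

\begin{theorem}[Ambrus and Dancs\'o~\cite{AD}]\label{thm:AD}
Every node of a locally polyhedral tiling can be softened by edge bending.
\end{theorem}

Our first main result is that no hypothesis on the nodes is needed to remove all spikes.

\begin{theorem}\label{thm:space}
Every polyhedric tiling of $\R^3$ can be transformed into a completely soft polyhedric tiling by local deformations supported in arbitrarily small, pairwise disjoint balls around the nodes. Moreover, in the new tiling all edges at a node $V$ have the same half-tangent, and every face containing $V$ contains a smooth curve with $V$ in its relative interior.
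\end{theorem}

These curves cannot always be formed by pairs of edges. The next theorem gives the exact range of edge bending, and contains Theorem~\ref{thm:AD}.

\begin{theorem}\label{thm:edge}
For a node $V$ of a polyhedric tiling, the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ can be softened by edge bending;
\item[(ii)] after a suitable local deformation, every cell containing $V$ has two edges with opposite half-tangents at $V$;
\item[(iii)] the edges at $V$ can be colored with two colors so that every cell containing $V$ has edges of both colors.
\end{enumerate}
These conditions hold if at most two cells are digonal at $V$. They may fail if three are.
\end{theorem}

Condition (ii) is the softness criterion used in~\cite{DGHR2}. The example with three digonal cells is the one in~\cite{AD}.

We turn to arbitrary dimension. A \emph{Whitney stratification} of $\R^d$ is a locally finite partition into connected smooth submanifolds, the \emph{strata}, with two properties. First, the closure of a stratum is obtained by adding strata of smaller dimension. Second, Whitney's condition~(b) holds: if points $x_n$ of a stratum $Z$ and points $y_n$ of another stratum $Y$ tend to the same point of $Z$, and both the lines $x_ny_n$ and the tangent spaces $T_{y_n}Y$ converge, then the limit line lies in the limit space.

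\begin{definition}
A tiling of $\R^d$ is \emph{stratified} if every cell is a union of strata of a given Whitney stratification of $\R^d$.
\end{definition}

Every tiling by convex polytopes is stratified, whether or not it is face to face. Indeed, for a point $p$, take in each cell containing $p$ the relatively open face containing $p$, and let the stratum of $p$ be the intersection of these faces. These strata are relatively open convex polytopes, for which condition~(b) is immediate. Tilings with semialgebraic or subanalytic cells are stratified as well; see \cite[Part~I, Chapter~1]{GM}.

Our second main result is the following.

\begin{theorem}\label{thm:all}
Let $\M$ be a stratified tiling of $\R^d$, $d\geq3$, and let $X$ be the union of the strata of dimension at most $d-3$. For every neighborhood $U$ of $X$ and every $\eta>0$, there is a homeomorphism $\Phi$ of $\R^d$ such that
\begin{enumerate}
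\item[(a)] $\Phi$ is the identity outside $U$ and moves every point by less than $\eta$;
\item[(b)] $\Phi$ restricts to a smooth embedding of $\R^d\setminus X$;
\item[(c)] the tiling $\Phi(\M)$ is $(d-2)$-soft, and the balls that show this are smooth.
\end{enumerate}
If the strata in $X$ are diffeomorphic to Euclidean spaces, as they are for convex tilings, then $\Phi$ also restricts to a smooth embedding of every stratum.
\end{theorem}

No tiling of $\R^d$ is $(d-1)$-soft (Proposition~\ref{prop:upper}), so the degree of softness in Theorems~\ref{thm:space} and~\ref{thm:all} is optimal for every tiling.

One of the open questions in~\cite{DGHR} asks when softening can keep the cells congruent. Symmetric softenings of particular tilings are studied in~\cite{DGHR2,Koc}. We settle the version in which a group $\Gamma$ of symmetries is to be kept. A \emph{mirror} is the fixed plane of a reflection in $\Gamma$. A cell is \emph{trapped} if there are three mirrors that avoid its interior and whose intersection is one of its vertices.

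\begin{theorem}\label{thm:sym}
Let $\Gamma$ be a group of isometries preserving a polyhedral tiling $\M$ of $\R^3$. There is a homeomorphism that commutes with $\Gamma$ and makes $\M$ completely soft if and only if no cell is trapped. In that case, it can be composed of local deformations with disjoint supports that fix all edges pointwise.
\end{theorem}

Finally, we show that the original algorithm of~\cite{DGHR} does not reach all polyhedral tilings.

\begin{theorem}\label{thm:counter}
Conjecture~\ref{conj} is false. It fails for a simplicial polyhedron with $84$ vertices, which is a vertex polyhedron of a normal polyhedral tiling.
\end{theorem}

\section{Cells cannot all be smooth}

For $d=2,3$, the following fact is noted in~\cite{DGHR,DHR}. We include the short general argument.

\begin{proposition}\label{prop:upper}
For $d\geq2$, no tiling of $\R^d$ is $(d-1)$-soft.
\end{proposition}

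\begin{proof}
Suppose otherwise, and let $p$ be a boundary point of a cell $C$. By invariance of domain, the $C^2$ ball through $p$ is a neighborhood of $p$ in the sphere $\bd C$. Near $p$, the cell fills exactly one side of this ball, so it has density $1/2$ at $p$. Hence no point belongs to three cells.

It follows that the connected set $\bd C$ is covered by finitely many pairwise disjoint closed sets $C\cap D$, where $D\neq C$. Thus every cell meets exactly one other cell. If $C$ and $D$ meet, then $C\cup D$ meets no further cell, so it is open by local finiteness. It is also compact, a contradiction.
\end{proof}

\section{Softening polyhedric tilings}

Our deformations have two stages. The first acts by a diffeomorphism on each sphere around the center; this scheme appears in \cite[Remark~3]{AD}, where it is credited to a referee. The second squeezes space towards a subspace of codimension two. We set up both stages in any dimension and with parameters, for use in Section~\ref{sec:higher}.

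We need the disc theorem of Palais and Cerf \cite[Chapter~8, Theorem~3.1]{Hir}: if $m<n$, then any two smooth embeddings of $B^m$ into a connected $n$-manifold without boundary are related by a smooth ambient isotopy with compact support. In $S^n$, $n\geq2$, the same follows for a finite disjoint union of $m$-balls. Indeed, one passes through a third embedding disjoint from the two given ones, and moves one ball at a time in the connected complement of the others.

\begin{lemma}\label{lemma:isotopy}
Let $n\geq2$, and let $A$ be a finite disjoint union of closed $m$-balls, where $0\leq m<n$. Let $\iota_{x,r}\colon A\to S^n$ be a smooth family of embeddings with parameters $(x,r)\in\R^j\times(0,1)$, and let $\iota_*\colon A\to S^n$ be a smooth embedding. Then there is a smooth family of diffeomorphisms $f_{x,r}$ of $S^n$ such that
\[
f_{x,r}\circ\iota_{x,r}=\iota_*\quad\text{for } r\leq\tfrac12,
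\qquad
f_{x,r}=\id\quad\text{for } r\geq\tfrac34.
\]
If $m=j=0$, the statement also holds with both families of class $C^2$.
\end{lemma}

\begin{proof}
Fix a smooth function $\lambda\colon(0,1)\to[0,1]$ that equals $1$ for $r\leq1/2$ and $0$ for $r\geq3/4$. Let $\Omega=\R^j\times(0,1)$ and fix $b_0\in\Omega$.

The velocities of the isotopies $t\mapsto\iota_{b_0+t(b-b_0)}$ form a smooth field of vectors tangent to $S^n$, defined along a closed submanifold of $\Omega\times[0,1]\times S^n$. Extend it by a partition of unity and integrate in $t$. This gives diffeomorphisms $G_b$, depending smoothly on $b$, with $G_b\circ\iota_{b_0}=\iota_b$. The maps $g_b=G_b\circ G_{b_0}^{-1}$ have the same property, and $g_{b_0}=\id$. By the disc theorem, there is a smooth isotopy $h_t$ with $h_0=\id$ and $h_1\circ\iota_{b_0}=\iota_*$. For $b=(x,r)$, the required family is
\[
f_b=h_{\lambda(r)}\circ\bigl(g_{b_0+\lambda(r)(b-b_0)}\bigr)^{-1}.
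\]

Now let $m=j=0$, and let the embeddings be given by $C^2$ paths $a_i(r)$. Choose a smooth function $\rho(r)\in(0,1)$ smaller than half of each distance between the points $a_i(r)$. Choose also a smooth function $\beta$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Given $\delta>0$, take smooth paths $\bar a_i$ in $S^n$ with $|\bar a_i(r)-a_i(r)|<\delta\rho(r)$. For $v\in S^n$, let $c_r(v)$ be the radial projection to $S^n$ of
\[
v+\lambda(r)\sum_i\beta\Bigl(\frac{|v-a_i(r)|}{\rho(r)}\Bigr)\bigl(\bar a_i(r)-a_i(r)\bigr).
\]
The $C^1$ distance of $c_r$ from the identity is $O(\delta)$, uniformly in $r$. For small $\delta$, the points $\bar a_i(r)$ are therefore distinct, and the maps $c_r$ form a $C^2$ family of diffeomorphisms. They send $a_i(r)$ to $\bar a_i(r)$ for $r\leq1/2$, and are the identity for $r\geq3/4$. If $\bar f_r$ is the smooth family belonging to the paths $\bar a_i$, take $f_r=\bar f_r\circ c_r$.
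\end{proof}

Fix a smooth nondecreasing function $\chi\colon\R\to[0,1]$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1/2,\infty)$. It is flat at $0$. For $k\geq3$, write the points of $\R^k=\R^{k-2}\times\R^2$ as $y=(u,w)$, and put
\[
\Psi(u,w)=\bigl(u,\chi(|y|)\,w\bigr),
\qquad
L_c=\bigl\{(u,|u|c):u\in\R^{k-2}\bigr\}\quad(c\in\R^2).
\]
Given a family $f_{x,r}$ from Lemma~\ref{lemma:isotopy} with $n=k-1$, define on $\R^j\times\inte B^k$
\begin{equation}\label{eq:theta}
R(x,y)=\Bigl(x,\;|y|\,f_{x,|y|}\bigl(y/|y|\bigr)\Bigr),
\qquad R(x,o)=(x,o),
\qquad \Theta=(\id\times\Psi)\circ R.
\end{equation}

\begin{lemma}\label{lemma:squeeze}
The maps $R$ and $\Theta$ are homeomorphisms of $\R^j\times\inte B^k$ that fix all points with $y=o$ or $|y|\geq3/4$. On the set $y\neq o$, they are diffeomorphisms of the same class as the family $f$. Moreover, $\Psi(L_c)$ is the graph of a smooth function $\R^{k-2}\to\R^2$ that is flat at the origin.
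\end{lemma}

\begin{proof}
The inverse of $R$ is obtained from the family $f_{x,r}^{-1}$. Both maps preserve $x$ and $|y|$, so they are continuous at $y=o$, however $f_{x,r}$ behaves as $r\to0$.

For each $u$, the function $s\mapsto s\,\chi\bigl(\sqrt{|u|^2+s^2}\bigr)$ is an increasing bijection of $[0,\infty)$. Hence $\Psi$ is a continuous bijection. It is the identity for $|y|\geq1/2$, so it is a homeomorphism. Its Jacobian at $y\neq o$ equals
\[
\chi(|y|)\Bigl(\chi(|y|)+\chi'(|y|)\frac{|w|^2}{|y|}\Bigr)>0.
\]

Finally, $\Psi(L_c)$ is the graph of $u\mapsto|u|\,\chi\bigl(\sqrt{1+|c|^2}\,|u|\bigr)\,c$. As $u\to0$, the derivatives of $|u|$ grow at most like powers of $1/|u|$, while $\chi$ is flat. So all derivatives of this function tend to $0$.
\end{proof}

For the rest of the section, $V=o$ is a node of a polyhedric tiling. A homeomorphism of $\R^3$ is \emph{admissible} if it fixes $o$, is the identity outside $B^3$, and is a $C^2$ diffeomorphism of $\R^3\setminus\{o\}$. By changing the unit of length, we may shrink $B^3$ whenever we wish.

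A \emph{strand} is a curve $\{r\,a(r):0<r<\delta\}$, where $a\colon(0,\delta)\to S^2$ is of class $C^2$. We do not require $a(r)$ to converge as $r\to0$. In a small punctured ball around $o$, every edge at $o$ is a strand. Indeed, if $g$ is a regular parametrization with $g(0)=o$, then $\langle g(t),g'(t)\rangle>0$ for small $t>0$, so $|g(t)|$ can serve as the parameter.

\begin{lemma}\label{lemma:bend}
Let finitely many pairwise disjoint strands be given, each with a sign. There is an admissible map after which each strand, together with $o$, is a regular smooth arc near $o$ whose half-tangent is the positive or the negative $u$-axis, according to its sign. Any two of these arcs with opposite signs join at $o$ into a smooth curve.
\end{lemma}

\begin{proof}
We may assume that the strands are given by paths $a_i\colon(0,1)\to S^2$. Choose distinct points $(u_i,w_i)\in S^2$ such that $u_i\neq0$ has the sign of the $i$th strand. Apply Lemma~\ref{lemma:isotopy} with $m=j=0$, taking these points as $\iota_*$, and extend the map $\Theta$ of \eqref{eq:theta} by the identity.

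Near $o$, the map $R$ takes the $i$th strand to the ray through $(u_i,w_i)$, which is one half of $L_{w_i/|u_i|}$. By Lemma~\ref{lemma:squeeze}, its image under $\Psi$ is the graph of a function on the corresponding half-axis that is flat at $0$. Two such graphs over opposite half-axes form the graph of a smooth function.
\end{proof}

It remains to find strands in the faces. This is trivial for plane faces, but Definition~\ref{def:polyhedric} allows a face to behave very irregularly near its boundary. We first find a curve on a round cone, and then make it monotone by two shears, in the manner of Klee's trick~\cite{Kle}.

\begin{lemma}\label{lemma:faces}
There is an admissible map after which the edges at $o$ are straight near $o$, and every face containing $o$ has a strand in its relative interior.
\end{lemma}

\begin{proof}
Apply the map $R$ from the preceding proof to the edges at $o$, and rescale. We may then assume that the union of all edges meets $B^3$ in radial segments, with directions $p_1,\dots,p_n$.

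\smallskip
\emph{Step 1: a curve on a cone.}
Let $F$ be a face containing $o$. Its boundary meets $B^3$ in exactly two of these segments; let $p$ be the direction of one of them. The function $\varphi(z)=\langle z/|z|,p\rangle$ is $C^2$ on the relative interior of $F$. By Sard's theorem, which applies to $C^2$ functions on surfaces, it has regular values $a<1$ arbitrarily close to $1$. Choose such a value for every face at $o$, in such a way that the cap $\{v\in S^2:\langle v,p\rangle\geq a\}$ contains no $p_i$ other than $p$, and the circles bounding the caps of different faces are disjoint. Thicken these circles to annuli in $S^2$ with disjoint closures that avoid all the $p_i$.

The set
\[
Z=\{z\in F:0<|z|<1,\ \varphi(z)=a\}
\]
misses the boundary of $F$. It is therefore a one-dimensional $C^2$ submanifold of the punctured open unit ball, and it is closed in that set.

We claim that some component of $Z$ has $o$ in its closure. Identify a small neighborhood of $o$ in $F$ topologically with the half-disc $\{\zeta\in\mathbb{C}:|\zeta|\leq1,\ \operatorname{Im}\zeta\geq0\}$, so that $o$ corresponds to $0$ and the diameter lies in the boundary of $F$. The function $\varphi-a$ is positive on one half of the diameter and negative on the other. In each half-annulus $\delta\leq|\zeta|\leq1$, its zero set thus separates the two straight sides, and hence contains a connected set joining the two semicircles. By compactness, only finitely many components of $Z$ meet the semicircle $|\zeta|=1$. One of them must serve for arbitrarily small $\delta$, which proves the claim.

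This component is a properly embedded line in the punctured ball. Along each of its two ends, $|z|$ tends to $0$ or to $1$, and for at least one end the limit is $0$.

On the cone over the annulus of $F$, use smooth coordinates $(\theta,h,s)\in S^1\times(-1,1)\times\R$, where $(\theta,h)$ parametrizes the annulus, $h=0$ is the chosen circle, and $s=-\log|z|$. We have found an embedded $C^2$ curve in the relative interior of $F$ of the form
\[
\gamma(t)=\bigl(\theta_0(t),0,s_0(t)\bigr),\qquad t\geq0,
\]
with $s_0(t)\to\infty$. After discarding an initial part, we may assume $s_0(t)\geq3$ for all $t$.

\smallskip
\emph{Step 2: making $h$ monotone.}
The set $\gamma([1,\infty))$ is closed in the cylinder $h=0$. A partition of unity therefore gives a $C^2$ function $\ell\colon S^1\times\R\to[0,\frac1{10}]$ that vanishes for $s\leq1$ and satisfies
\[
\ell\bigl(\theta_0(t),s_0(t)\bigr)=e^{-t}/10\qquad\text{for }t\geq1.
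\]
Let $\beta$ be a smooth function with compact support in $(-1,1)$, with $\beta(0)=1$ and $|\beta'|<10$. The map
\[
(\theta,h,s)\mapsto\bigl(\theta,\;h+\beta(h)\ell(\theta,s),\;s\bigr)
\]
has positive derivative in $h$ and preserves $s$. Extended by the identity, it is admissible. It sends $\gamma(t)$ to $(\theta_0(t),e^{-t}/10,s_0(t))$ for $t\geq1$.

\smallskip
\emph{Step 3: making $s$ monotone.}
Let $\xi_\tau$ be the flow of a smooth vector field on $\R$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Choose a smooth function $\mu$ on $[3,\infty)$ with
\[
1\leq\mu(t)\leq\min\{t,s_0(t)\}-1,\qquad\mu(t)\to\infty,
\]
and a smooth function $\alpha$ that equals $0$ for $t\leq4$ and $1$ for $t\geq5$. For $t\geq3$, put
\[
\kappa_t(s)=\mu(t)+\xi_{\alpha(t)(t-s_0(t))}\bigl(s-\mu(t)\bigr).
\]
This is a $C^2$ family of increasing diffeomorphisms of $\R$. The map $\kappa_t$ fixes every $s\leq\mu(t)$, it is the identity for $t\leq4$, and $\kappa_t(s_0(t))=t$ for $t\geq5$.

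Define $\Lambda(\theta,h,s)=(\theta,h,\kappa_t(s))$ if $h=e^{-t}/10$ with $t\geq3$, and let $\Lambda$ be the identity elsewhere in $\R^3$. Since $\mu(t)\to\infty$, it is the identity near each point of the cylinder $h=0$. Hence it is a $C^2$ diffeomorphism of $\R^3\setminus\{o\}$.

Moreover, $\kappa_t(s)\to\infty$ as $s\to\infty$, uniformly in $t$. Indeed, if $\mu(t)\geq M$, then $s\geq M$ implies $\kappa_t(s)\geq M$, and the remaining values of $t$ lie in a compact interval. So $\Lambda$ is continuous at $o$. Being a continuous bijection that is the identity outside $B^3$, it is admissible.

The image of $\gamma(t)$ is now $(\theta_0(t),e^{-t}/10,t)$ for $t>5$, and these points form a strand. The maps of Steps 2 and 3 belonging to different faces are supported in cones that meet only at $o$, and they fix all edges. Their composition completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
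At a node $V$, first apply Lemma~\ref{lemma:faces}. Near $V$, the edges and the strands found in the faces form a family of pairwise disjoint strands. Give all edges the sign $+$ and all other strands the sign $-$, and apply Lemma~\ref{lemma:bend}.

The images of the edges are regular $C^2$ arcs with a common half-tangent at $V$, so the composition of the two maps is a local deformation. Each face at $V$ contains an edge and a negative strand, whose images join into a smooth curve through $V$. Every cell containing $V$ has such a face, so $V$ is no longer a spike of any cell.

Do this at all nodes, in pairwise disjoint balls of bounded radii. These balls form a locally finite family, so the maps combine into a homeomorphism of $\R^3$. Away from the nodes it is a $C^2$ diffeomorphism, and hence the new tiling is polyhedric. Any boundary point of a cell other than a node lies in the relative interior of an edge or a face of that cell, and is not a spike.
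\end{proof}

\section{Softening in higher dimensions}\label{sec:higher}

We now apply the map $\Theta$ in the normal spaces of all strata of codimension at least three. The deformations belonging to different dimensions overlap. We handle this by choosing their supports from the smallest strata upwards, and then applying them in the opposite order.

We use Thom's first isotopy lemma in the following form (see \cite[Part~I, Section~1.5]{GM} and~\cite{Mat}). \emph{Let $p$ be a proper smooth map from a Whitney stratified manifold to $\R^n$ whose restriction to each stratum is a submersion. Then each of these restrictions is a trivial smooth fiber bundle.} We also use that condition~(b) implies Whitney's condition~(a): at a point $x$ of a stratum $Z$, any limit of tangent spaces of another stratum contains $T_xZ$~\cite{Mat}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $\eta<1$.

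\smallskip
\emph{Step 1: pieces.}
A stratum in $X$ that is diffeomorphic to a Euclidean space is regarded as a single \emph{piece}. Every other stratum in $X$ is given a smooth triangulation \cite[Theorem~10.6]{Mun}, whose open simplices are also called pieces.

Assign to a $j$-dimensional piece of an $l$-dimensional stratum the pair $(l,j)$. Group the pieces according to these pairs, and let $W_1,\dots,W_N$ be the unions of the groups, in lexicographic order. Put $X_0=\emptyset$ and $X_i=W_1\cup\dots\cup W_i$. Each $X_i$ is closed, each piece of $W_i$ is relatively open in $X_i$, and $X_N=X$.

\smallskip
\emph{Step 2: tubes.}
For $i=1,\dots,N$ in turn, we choose tubes around the pieces of $W_i$, together with a set $K_i$. This set will lie in the union of the $(d-1)$-dimensional strata, and $X_i\cup K_i$ will be closed.

Let $\tau\cong\R^j$ be a piece of $W_i$, and put $k=d-j\geq3$. Take a smooth orthonormal frame $\nu_1,\dots,\nu_k$ of its normal bundle. If $\eps\colon\tau\to(0,\eta/(2N))$ is a sufficiently small smooth function, then
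\[
E(x,y)=x+\eps(x)\bigl(y_1\nu_1(x)+\dots+y_k\nu_k(x)\bigr)
\]
is a diffeomorphism of $\tau\times\inte B^k$ onto an open set $T_\tau\subset U$. We call $x$ the \emph{foot} of $E(x,y)$. We require that
\begin{equation}\label{eq:thin}
3\eps(x)<\dist\bigl(x,\;(X_i\setminus\tau)\cup K_1\cup\dots\cup K_{i-1}\bigr).
\end{equation}
This is possible because the set on the right is closed and disjoint from $\tau$. By \eqref{eq:thin}, the tubes of the pieces of $W_i$ are pairwise disjoint, and they avoid $X_{i-1}\cup K_1\cup\dots\cup K_{i-1}$.

We also require that the proper map
\[
p\colon T_\tau\setminus\tau\to\tau\times(0,1),\qquad p\bigl(E(x,y)\bigr)=(x,|y|),
\]
be a submersion on every stratum $Y$. At a point $z\in Y\setminus\tau$ with foot $x$, this says that the orthogonal projection of $T_zY$ to $T_x\tau\oplus\R(z-x)$ is surjective. As $z$ tends to a point of $\tau$, any limit of the spaces $T_zY$ contains the corresponding limit of the spaces $T_x\tau\oplus\R(z-x)$. This follows from conditions (a) and (b), or from the smoothness of $Y$ if $\tau\subset Y$. By local finiteness, the requirement is met once $\eps$ is small enough.

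Let $Y_1,\dots,Y_m$ be the $(d-1)$-dimensional strata whose closures contain $\tau$. By Thom's lemma, $p$ is a trivial bundle on each $Y_q\cap T_\tau$, with a nonempty fiber of dimension $(d-1)-(j+1)=k-2$. Choose a smooth closed $(k-2)$-ball $A_q$ in this fiber, and let $A=A_1\sqcup\dots\sqcup A_m$. The trivializations give a smooth family of embeddings $\iota_{x,r}\colon A\to S^{k-1}$ such that
\begin{equation}\label{eq:fin}
E\bigl(x,r\,\iota_{x,r}(a)\bigr)\in Y_q
\qquad\text{for } x\in\tau,\ 0<r<1,\ a\in A_q.
\end{equation}
Let $K_i$ be the set of all points \eqref{eq:fin} with $r\leq1/2$, taken over all $q$ and all pieces $\tau$ of $W_i$.

We record the following property of the tubes.
\begin{itemize}
\item[$(*)$] If points $z_n$ in the tubes of the pieces of $W_i$ converge to $z\notin X_{i-1}$, then a subsequence lies in a single tube $T_\tau$, and its feet converge in $\tau$.
\end{itemize}
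Indeed, the feet $x_n$ are bounded, so a subsequence tends to some $x\in X_i$. If $x\in X_{i-1}$, then $\eps(x_n)\to0$ by \eqref{eq:thin}, and hence $z=x\in X_{i-1}$, which is excluded. So $x$ lies in a piece of $W_i$, and this piece is open in $X_i$. This proves $(*)$. Since $A$ is compact, it follows that $X_i\cup K_i$ is closed, and the induction can continue.

\smallskip
\emph{Step 3: the deformation along $W_i$.}
For a piece $\tau$ as above, choose distinct numbers $t_1,\dots,t_m\in(0,1)$. Let $\iota_*$ map $A_q$ diffeomorphically onto the $(k-2)$-ball
\[
\bigl\{(u,w_1,w_2)\in S^{k-1}:w_1\geq0,\ w_2=t_q\bigr\}.
\]
These balls are pairwise disjoint. The cone over $\iota_*(\bd A_q)$ is $L_{c_q}$, where $c_q=\bigl(0,t_q/\sqrt{1-t_q^2}\bigr)$.

Lemma~\ref{lemma:isotopy} and \eqref{eq:theta} provide a homeomorphism $\Theta$ of $\tau\times\inte B^k$. Let $\Phi_i=E\circ\Theta\circ E^{-1}$ on the tube of each piece of $W_i$, and let $\Phi_i$ be the identity elsewhere. This is a bijection fixing $X_i$ pointwise.

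By $(*)$, a point outside $X_{i-1}$ either lies in one of the open tubes or has a neighborhood on which $\Phi_i$ is the identity. For a point $z$ of a tube with foot $x$, condition \eqref{eq:thin} gives
\[
|\Phi_i^{\pm1}(z)-z|\leq2\eps(x)\leq\dist(z,X_{i-1}).
\]
So $\Phi_i$ and its inverse are also continuous at the points of $X_{i-1}$. By Lemma~\ref{lemma:squeeze}, $\Phi_i$ is thus a homeomorphism of $\R^d$ and a smooth diffeomorphism of $\R^d\setminus X_i$.

Now consider the set
\[
\Delta_{\tau,q}=\tau\cup\bigl\{E\bigl(x,r\,\iota_{x,r}(a)\bigr):x\in\tau,\ 0<r<\tfrac12,\ a\in\bd A_q\bigr\}.
\]
It lies in the closure of $Y_q$, and also in $W_i\cup K_i$. By construction,
\begin{equation}\label{eq:image}
\Phi_i(\Delta_{\tau,q})=E\Bigl(\tau\times\Psi\bigl(L_{c_q}\cap\{|y|<\tfrac12\}\bigr)\Bigr).
\end{equation}
By Lemma~\ref{lemma:squeeze}, this is a smooth submanifold without boundary, of dimension $j+(k-2)=d-2$. It contains $\tau$ and avoids $X_{i-1}$.

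\smallskip
\emph{Step 4: composition.}
Put
\[
\Phi=\Phi_1\circ\Phi_2\circ\dots\circ\Phi_N.
\]
Property (a) is clear. Since $\Phi_i$ is a diffeomorphism of $\R^d\setminus X_i\subset\R^d\setminus X_{i-1}$, induction shows that
\begin{equation}\label{eq:emb}
\Phi_1\circ\dots\circ\Phi_i\ \text{ is a smooth embedding of }\ \R^d\setminus X_i.
\end{equation}
For $i=N$, this is (b).

Let $\tau$ be a piece of $W_i$. The maps $\Phi_{i+1},\dots,\Phi_N$ fix $\Delta_{\tau,q}$ pointwise, because their tubes avoid $X_i\cup K_i$. Hence $\Phi(\Delta_{\tau,q})$ is the image of \eqref{eq:image} under $\Phi_1\circ\dots\circ\Phi_{i-1}$. By \eqref{eq:emb}, it is a smooth $(d-2)$-dimensional submanifold. Similarly, $\Phi$ agrees on $\tau$ with $\Phi_1\circ\dots\circ\Phi_{i-1}$, so it embeds every piece smoothly. This proves the last assertion of the theorem.

It remains to check (c). Let $C$ be a cell and $z\in\bd C$. Both $C$ and the closure of its complement are unions of strata, and hence so is $\bd C$. If $z\notin X$, then its stratum lies in $\bd C$ and has dimension $d-2$ or $d-1$. In this case (b) gives the required ball.

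Otherwise, $z$ lies in a piece $\tau$. Every open ball around $z$ is disconnected by $\bd C$, but it is not disconnected by strata of dimension at most $d-2$. By local finiteness, $z$ therefore lies in the closure of a $(d-1)$-dimensional stratum contained in $\bd C$. This closure contains the whole stratum of $z$, so the $(d-1)$-dimensional stratum is one of the $Y_q$ belonging to $\tau$. Consequently,
\[
\Phi(z)\in\Phi(\Delta_{\tau,q})\subset\bd\Phi(C),
\]
which completes the proof.
\end{proof}

\begin{remark}
For convex tilings, the proof needs no stratification theory. Near a stratum $\tau$, such a tiling is the product of $\tau$ with a family of polyhedral cones. The frame $\nu$ and the embeddings $\iota_{x,r}$ can then be taken to be constant.
\end{remark}

\section{The range of edge bending}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Clearly (i) implies (ii). Assume (ii), and take a plane through $V$ that contains none of the half-tangents of the deformed edges. Coloring each edge by the side on which its half-tangent lies gives (iii). If (iii) holds, use the colors as signs in Lemma~\ref{lemma:bend} to obtain (i).

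Suppose now that at most two cells are digonal at $V$. The barycentric subdivision of the tiling triangulates $\R^3$, and vertex links in a triangulated $3$-manifold are $2$-spheres. So the edges, faces and cells at $V$ correspond to the vertices, edges and regions of a loopless multigraph $G$ drawn on $S^2$. Each region is bounded by a cycle, and the digonal cells correspond to cycles of length two. If all regions are digons, then $G$ has two vertices, and we color them differently.

Otherwise, cut all regions with more than three sides into triangles by diagonals. The dual of the resulting multigraph is connected and bridgeless. All its vertices have degree three, except for at most two of degree two. Suppressing these gives a bridgeless cubic multigraph $H$, with a set $J$ of at most two edges that carry the suppressed vertices.

The graph $H-J$ has a perfect matching. This is a case of a theorem of Plesn\'{\i}k~\cite{Ple}, and we recall the argument. Let $S$ be a set of vertices, and let $q$ be the number of odd components of $H-J-S$. In $H$, an odd number of edges leaves each such component, and this number is not $1$. Thus $3q\leq3|S|+4$. Since $H$ has an even number of vertices, $q\equiv|S|\pmod2$, and so $q\leq|S|$. This is Tutte's condition for a perfect matching.

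The edges of $H$ outside the matching form disjoint closed curves on $S^2$ that pass through all triangles and digons. Color each vertex of $G$ by the parity of the number of curves separating it from a fixed vertex. The ends of any edge crossed by a curve get different colors, so every region sees both colors. This is (iii).

The example with three digonal cells is recalled in Section~\ref{sec:digons}.
\end{proof}

For Theorem~\ref{thm:counter}, we use the planar dual of the fragment in Tutte's non-Hamiltonian cubic graph~\cite{Tut}. Duals of non-Hamiltonian graphs are a known source of obstructions to vertex partitions involving forests; see, for example,~\cite{KRU}.

Let $T$ be the following plane graph on ten vertices. Take a pentagon $w_1\dots w_5$, with a vertex $z$ inside it joined to all the $w_i$. Outside the pentagon, take an edge $uv$ and two vertices $x,y$, each joined to both $u$ and $v$. Finally, join
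\[
x\text{ to }w_1,w_2;\qquad u\text{ to }w_2,w_3;\qquad y\text{ to }w_3,w_4;\qquad v\text{ to }w_4,w_5,w_1.
\]
We \emph{mark} the faces $xw_1w_2$ and $yw_3w_4$, and the five faces at $z$. No marked face contains $u$ or $v$.

\begin{lemma}\label{lemma:tutte}
If a set $B$ of vertices of $T$ induces a forest and meets every marked face, then it does not contain both $u$ and $v$.
\end{lemma}

\begin{proof}
Suppose that $u,v\in B$. Then $x,y\notin B$, so $B$ contains one of $w_1,w_2$ and one of $w_3,w_4$. Every $w_i$ is adjacent to $u$ or $v$, so any two of them are joined by a path whose inner vertices form a nonempty subset of $\{u,v\}$. Hence $z\notin B$, since it would close a cycle. It follows that $B$ meets all five sides of the pentagon. It then contains two consecutive vertices of the pentagon, and these close a cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
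Start with a triangle $a_1a_2a_3$. For each $i$, add new vertices $b_i,c_i,d_i$ forming a complete graph with $a_i$. To each of the nine edges $a_ib_i$, $a_ic_i$, $a_id_i$, attach a copy of $T$ by identifying that edge with $uv$. This graph has $3+9+9\cdot8=84$ vertices.

It can be drawn on the sphere so that $a_1a_2a_3$, the three triangles $b_ic_id_i$, and all marked triangles bound faces. Indeed, open each copy of $T$ at its face $uvx$, and draw it next to its edge in a face of the complete graph that contains $a_i$. Then open each of the three resulting blocks at a face containing $a_i$, and draw all three on the same side of $a_1a_2a_3$. Add edges to obtain a simple triangulation of the sphere; the listed triangles remain faces. By Steinitz's theorem, this is the boundary complex of a simplicial polyhedron $P$.

Suppose that the vertices of $P$ are colored red and blue, no face is monochromatic, and the red class is connected. A blue cycle would have a face, and hence a red vertex, on each of its sides. So the blue class induces a forest, and it meets every face. Therefore some $a_i$ is blue, and so is one of $b_i,c_i,d_i$. This contradicts Lemma~\ref{lemma:tutte}.

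Finally, place $P$ in the interior of a cell $D$ of a periodic face-to-face tiling by tetrahedra. The upper facets of the convex hull of $(D\times\{0\})\cup(P\times\{1\})\subset\R^4$ project to a face-to-face subdivision of $D$. It has $P$ as a cell, and it does not subdivide the faces of $D$. Cut $P$ into pyramids with a common apex $V$ in its interior. The result is a normal polyhedral tiling in which $P$ is the vertex polyhedron of $V$.
\end{proof}

\section{Softening with symmetries}

A common tangent line at a node is usually incompatible with the stabilizer of the node. We therefore give each cell a line of its own.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
A homeomorphism $\Phi$ commuting with $\Gamma$ maps every mirror onto itself. Suppose that $C$ is trapped by three mirrors meeting at its vertex $V$. Then $\Phi(V)=V$, and the connected set $\inte\Phi(C)$ avoids the three mirrors. So $\Phi(C)$ lies in a closed convex cone with apex $V$ that contains no line, and $V$ is a spike of $\Phi(C)$.

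Conversely, suppose that no cell is trapped. Choose a $\Gamma$-invariant family of small disjoint balls around the nodes, in each of which the tiling is a cone. It suffices to treat one node in each orbit, by a local deformation that commutes with its stabilizer. Let this node be $o$, let its ball be $B^3$, and let $G$ be its stabilizer. The group $G$ is finite, since it acts faithfully on the edges at $o$.

The mirrors through $o$ cut space into open convex cones, the \emph{chambers}. Call a point of $S^2$ \emph{free} if its stabilizer in $G$ is trivial and it is not the direction of an edge at $o$. Off the mirrors, only finitely many points are not free. Hence the free points of each chamber form a connected open subset of $S^2$.

\smallskip
\emph{Step 1: choosing segments.}
Let $C$ be a cell containing $o$. Let $K$ be the intersection of all closed halfspaces that contain $C$ and are bounded by a mirror through $o$; if there are none, let $K=\R^3$. Since $C$ is not trapped, $K$ contains a line $\R u$, where $|u|=1$.

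The cone $K$ is a union of closures of chambers. A mirror through $o$ that meets $\inte K$ also meets $\inte C$, so its reflection maps $C$ to itself. Two chambers in $K$ can be joined by a segment that crosses such mirrors one at a time, and each of these reflections interchanges the two chambers adjacent at the crossing. Thus any chamber in $K$ can be mapped to any other by an element of $G$ preserving $C$.

The planes of the faces of $C$ at $o$ are not all mirrors, since $C$ is not trapped. So $\bd C$ contains segments $[o,p]$ for infinitely many free points $p$. By the preceding paragraph, every chamber in $K$ contains infinitely many such $p$. Choose one in a chamber whose closure contains $u$, and one in a chamber whose closure contains $-u$, taking both chambers in $K$.

Doing this for all cells at $o$, we obtain free points $p_i$, chambers $Q_i\ni p_i$, and unit vectors $u_i\in\overline{Q_i}$. We may choose the $p_i$ in distinct $G$-orbits. For every cell at $o$, there are indices $i,i'$ such that $u_{i'}=-u_i$ and the boundary of the cell contains $[o,p_i]\cup[o,p_{i'}]$.

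\smallskip
\emph{Step 2: bending the segments.}
Choose vectors $v_i\in Q_i$, not parallel to $u_i$, with the following property: whenever $gu_l=u_i$ with $g\in G$ and $(g,l)\neq(\id,i)$, the projections of $gv_l$ and $v_i$ to $u_i^\perp$ point in different directions. A generic choice will do. For $l=i$, this is because a nontrivial $g$ fixing $u_i$ fixes at most a line in $u_i^\perp$.

For small $r>0$, put
\[
b_i(r)=\frac{u_i+\chi(r)v_i}{|u_i+\chi(r)v_i|}\in Q_i.
\]
For all sufficiently small $r$, the points $g\,b_i(r)$ belonging to different pairs $(g,i)$ are distinct. They also avoid the edge directions and the orbits of the $p_l$. In particular, they are free.

Keeping the $b_i$ unchanged near $r=0$, extend them to smooth paths of free points on $(0,1]$, so that $b_i(r)=p_i$ for $r\geq1/2$ and the points $b_i(r)$ lie in distinct orbits for every $r$. This is done by moving one point at a time through the free points of its chamber, avoiding the finite orbits of the other points.

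Take a smooth vector field on $S^2$, depending smoothly on $r\in(0,1]$, that equals $g\,b_i'(r)$ at each point $g\,b_i(r)$, vanishes at the edge directions, and vanishes identically for $r\geq3/4$. Averaging over $G$ preserves these properties, so we may take the field to be $G$-invariant. Its flow $f_r$, normalized by $f_1=\id$, commutes with $G$, fixes the edge directions, and satisfies $f_r(p_i)=b_i(r)$.

The map $rv\mapsto rf_r(v)$, where $v\in S^2$, extended by the identity, is therefore a local deformation that commutes with $G$ and fixes the edges pointwise. It takes $[o,p_i]$ to the curve $r\,b_i(r)$, which differs from $r u_i$ by a function that is flat at $r=0$. If $u_{i'}=-u_i$, the two curves join into a regular smooth curve through $o$. So $o$ is not a spike of any deformed cell.
\end{proof}

\section{Examples}

\subsection{Soft monotiles in every dimension}
Let the translates of a convex polytope $P$ by a lattice tile $\R^d$, where $d\geq3$. The lattice permutes the strata freely. In the proof of Theorem~\ref{thm:all}, with $U=\R^d$, we may therefore make all choices for one stratum in each orbit and translate them to the others. Then $\Phi$ commutes with the lattice, and $\Phi(P)$ is a $(d-2)$-soft cell whose translates tile $\R^d$ with the same combinatorial structure. This applies to the cube and to the Dirichlet--Voronoi cell of every lattice. For $d=3$, soft versions of these cells were constructed in~\cite{DGHR}.

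\subsection{Symmetric soft cells}
If $\Gamma$ contains no reflections, then no cell is trapped. Hence every polyhedral tiling of $\R^3$ with a reflection-free symmetry group that is transitive on the cells can be softened so that the cells remain congruent. For instance, there is a space-filling soft cube that keeps all $24$ rotational symmetries and all twelve straight edges. On the other hand, the full symmetry group of the cube tiling cannot be kept, since the planes of the faces are mirrors.

\subsection{Three digonal cells}\label{sec:digons}
Following~\cite{AD}, take three faces of a cube at a node $V$ of the cube tiling, and inflate each into a thin cell bounded by two faces. If $e_1,e_2,e_3$ are the edges of the cube at $V$, then the new cells have the edge pairs $\{e_1,e_2\}$, $\{e_2,e_3\}$ and $\{e_3,e_1\}$ at $V$. In any two-coloring, one of these pairs is monochromatic, so edge bending fails. Theorem~\ref{thm:space} still removes the spikes. In each thin cell, the smooth curve arrives at $V$ along an edge and leaves through the interior of a face.

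\subsection{A limitation in higher dimensions}
The smooth balls that Theorem~\ref{thm:all} provides at the points of $\Phi(X)$ run through faces of dimension $d-1$. For face-to-face convex tilings with $d\geq4$, we do not know whether they can always be placed in the union of the $(d-2)$-dimensional faces, as Theorem~\ref{thm:AD} allows for $d=3$. The definition of softness does not require this.

\end{document}
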